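\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
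\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Lefschetz theorems in abelian varieties]{Barth--Lefschetz theorems for abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth subvariety of an abelian variety $A$ in characteristic $p>0$, of dimension $n$ and codimension $c<n$, with ample normal bundle. We prove that $X$ and $A$ have the same Hodge, de Rham and integral crystalline cohomology in degrees less than $n/c$, and the same $\ell$-adic cohomology in degrees at most $n-c$. No lifting is assumed and $p$ is arbitrary. As an application, we show that their Picard schemes agree when $n\geq c+2$, the same bound as over the complex numbers.
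\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A smooth subvariety of small codimension tends to inherit the topology of a homogeneous ambient space, whether or not it is a complete intersection. This was discovered by Barth and Larsen for complex projective space \cite{Bar70,Lar73}. For a complex abelian variety $A$ and a smooth subvariety $X$ of dimension $n$ and codimension $c$, Sommese proved that:
\begin{quote}
if the normal bundle of $X$ is ample, then $H^i(A,\bZ)\to H^i(X,\bZ)$ is bijective for $i\leq n-c$ and injective for $i=n-c+1$.
\end{quote}
We refer to \cite{Som78,Som82} and to the work of Debarre \cite{Deb95}. By Hodge theory, the same then holds for the cohomology of differential forms, and $\Pic(A)\cong\Pic(X)$ when $n\geq c+2$.

The known proofs rest on Morse theory, or on Le Potier vanishing and Hodge symmetry, and these tools are missing in characteristic $p>0$. Indeed, Kodaira vanishing fails there \cite{Ray78}, as does generic vanishing \cite{HK15}. The theorem of Deligne--Illusie \cite{DI87} requires a lifting modulo $p^2$ and a lower bound on $p$. For subvarieties of projective space, there are results on the Frobenius-semisimple part of coherent cohomology \cite{HS77} and on \'etale cohomology \cite{Lyu93}. Results of this kind do not see the classes killed by Frobenius, such as those responsible for a non-reduced Picard scheme.

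In this article we prove Barth--Lefschetz theorems for abelian varieties which do control these classes. Throughout, we work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{theoremA}[Theorem \ref{thm:hodge} and Corollary \ref{cor:crys}]\label{thmA}
Let $X$ be a smooth closed subvariety of an abelian variety $A$, of dimension $n$ and codimension $c$, where $n>c\geq 1$. Assume that its normal bundle is ample, and set $r\coloneqq\lceil n/c\rceil$. Then the restriction maps
\begin{enumerate}
\item $H^a(A,\Omega^b_A\otimes P)\to H^a(X,\Omega^b_X\otimes P)$, where $a+b=i$ and $P\in\Pic^0(A)$,
\item $H^i_{\rm dR}(A/k)\to H^i_{\rm dR}(X/k)$, and
\item $H^i_{\rm crys}(A/W(k))\to H^i_{\rm crys}(X/W(k))$
\end{enumerate}
are bijective for $i<r$ and injective for $i=r$. Moreover, $H^i_{\rm crys}(X/W(k))$ is torsion-free for $i\leq r$.
\end{theoremA}

In particular, $H^a(X,\Omega^b_X\otimes P)=0$ for every non-trivial $P\in\Pic^0(A)$ when $a+b<r$. The main ingredient is the following substitute for the vanishing theorems of Akizuki--Nakano and Le Potier.

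\begin{theoremA}[Theorem \ref{thm:vanishing}]\label{thmB}
Let $X$ be a smooth closed subvariety of an abelian variety $A$, of dimension $n$ and codimension $c\geq1$, with normal bundle $N$. Suppose that $(a+b)c<n$.
\begin{enumerate}
\item We have $H^a(X,\Omega^b_X\otimes L^{-1})=0$ for every ample line bundle $L$ on $X$.
\item If $N$ is ample, then $H^a(X,\Omega^b_X\otimes S^mN^\vee\otimes P)=0$ for all $m\geq1$ and $P\in\Pic^0(A)$.
\end{enumerate}
\end{theoremA}

For $\ell$-adic cohomology and for Picard schemes, we obtain the whole range known over the complex numbers.

\begin{theoremA}[Theorems \ref{thm:ladic} and \ref{thm:pic}]\label{thmC}
Under the assumptions of Theorem \ref{thmA}, the following statements hold.
\begin{enumerate}
\item For $\ell\neq p$, the map $H^i(A,\bZ_\ell)\to H^i(X,\bZ_\ell)$ is bijective for $i\leq n-c$ and injective for $i=n-c+1$.
\item The map $\mathbf{Pic}^0_A\to\mathbf{Pic}^\tau_X$ is an isomorphism of group schemes. In particular, $\mathbf{Pic}_X$ is reduced and $A$ is the Albanese variety of $X$.
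\item If $n\geq c+2$, then $\mathbf{Pic}_A\to\mathbf{Pic}_X$ is an isomorphism.
\end{enumerate}
\end{theoremA}

\subsection{An outline of the proof of Theorem \ref{thmA}}
The Cartier operator shows that Frobenius is injective on $H^a(\cO)$ as soon as suitable groups $H^j(\Omega^b)$ with $j<a$ vanish. One then iterates Frobenius until an asymptotic vanishing theorem applies. This way of combining the Cartier exact sequences with Serre vanishing is used by Hara \cite{Hara98} and by Kawakami--Witaszek \cite{KW24} to study singularities.

To turn it into an induction on $a$, we apply it to the total spaces of the bundles $N\oplus T_X^{\oplus t}$ for all $t$ at once. Forms on one of these spaces are resolved by functions on another one with larger $t$. Each additional copy of $T_X$ costs $c$ dimensions, because $\Tot(T_X)\to{\rm Lie}(A)$ has relative dimension $n-c$. For the use of this tangent map in the study of symmetric differentials, see \cite{Sch92,Deb05}.

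Two difficulties remain. First, the dual of $S^mN^\vee$ is a divided power of $N$, so Serre vanishing does not give the asymptotic statement that we need. We prove it by viewing $S^mN^\vee$ as the lowest graded piece of the $m$-th power of the ideal of $\Tot(T_X)\subseteq X\times{\rm Lie}(A)$ (Proposition \ref{prop:asymptotic}).

Second, for the ideal sheaf of $X$ the argument only shows that Frobenius is injective on cohomology. To see that it is also nilpotent, we compare $X$ with the intersections $X\cap(X-t)$ for $t\in A$. Differential operators on $A$ force the difference to be locally constant in low degrees, and it is zero at $t=0$. Differential operators play a similar role in \cite{Ogu73}, and translates of a subvariety are used in \cite{Fal81}.

\subsection{The range of degrees}
The range in Theorem \ref{thmA} agrees with the complex one when $c=1$, and in degrees $i\leq1$ for every $c$. In general it is smaller, and has the shape of Faltings' bound on local cohomological dimension \cite{Fal80}. We do not know whether the maps in Theorem \ref{thmA} are bijective for all $i\leq n-c$.

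\section{Preliminaries}

\subsection{Notation and terminology}
\begin{itemize}
\item A \emph{variety} is an integral separated scheme of finite type over a field, which is $k$ unless otherwise stated. Points need not be closed.
\item We write $F$ for the absolute Frobenius morphism.
\item For a vector bundle $E$, we write $S^mE$ for its symmetric powers, and we set $\Gamma^mE\coloneqq(S^mE^\vee)^\vee$ and $\Tot(E)\coloneqq\Spec\bigoplus_mS^mE^\vee$. The functor $\Gamma^m$ preserves surjections and commutes with pullback.
\item Tensor products and fibres of complexes are derived. Pullbacks along projections and inclusions are often omitted from the notation.
\item A perfect complex has \emph{amplitude $\geq -e$} if it is locally represented by a bounded complex of vector bundles in degrees $\geq -e$.
\end{itemize}

\subsection{Perfect complexes}

\begin{lemma}\label{lem:depth}
Let $C$ be a perfect complex on a smooth variety $W$ over a field, and let $i\in\bZ$. Assume that $H^j(C\otimes k(w))=0$ whenever $w\in W$ has codimension $s\geq1$ and $j\leq i-s$. Let $\eta$ be the generic point of $W$.
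\begin{enumerate}
\item If $H^j(C_\eta)=0$ for $j<i$, then $\cH^j(C)=0$ for $j<i$ and $\cH^i(C)$ is torsion-free.
\item If $H^j(C_\eta)=0$ for $j\leq i$, then $\cH^j(C)=0$ for $j\leq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ have codimension $s\geq1$. The minimal free complex representing $C_w$ lies in degrees $>i-s$, so $H^j_w(C_w)=0$ for $j\leq i$. If $\cH^j(C)$ is the lowest non-zero cohomology sheaf, then $H^j_w(C_w)=H^0_w(\cH^j(C)_w)$. Thus this sheaf is torsion-free when $j\leq i$, which gives both assertions.
\end{proof}

\subsection{Cartier operators}

\begin{definition}
A \emph{Cartier complex} on a $k$-scheme $X$ is a bounded complex $K^0\to K^1\to\cdots$ of quasi-coherent sheaves, with differentials linear over $p$-th powers, together with $\cO_X$-linear isomorphisms
\[
C^{-1}\colon K^b\xrightarrow{\ \cong\ }\cH^b(F_*K^\bullet).
\]
We denote the resulting map $K^0\to F_*K^0$ by $F$.
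\end{definition}

The de Rham complex of a smooth $k$-scheme is a Cartier complex by the Cartier isomorphism (see \cite[Theorem 1.2]{DI87}). We need two variants.

\begin{example}\label{ex:graded}
Let $E$ and $E'$ be vector bundles on a smooth scheme $X$, and let $q\colon Y=\Tot(E\oplus E')\to X$ be the projection. Scaling $E$ grades $q_*\Omega^\bullet_Y$ by non-negative weights. The differential preserves weights and $C^{-1}$ multiplies them by $p$. Hence the part of weight zero and the part of positive weight are both Cartier complexes on $X$.
\end{example}

\begin{example}\label{ex:kernel}
Let $X\subseteq A$ be a closed immersion of smooth schemes, and set $K^\bullet\coloneqq\ker(\Omega^\bullet_A\to\Omega^\bullet_X)$. The surjection $F_*\Omega^\bullet_A\to F_*\Omega^\bullet_X$ induces the surjections $\Omega^b_A\to\Omega^b_X$ on cohomology sheaves. By the long exact sequence, $K^\bullet$ is a Cartier complex on $A$.
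\end{example}

\begin{lemma}\label{lem:cartier}
Let $K^\bullet$ be a Cartier complex on $X$, let $L$ be a line bundle, and let $a\in\bZ$. Assume that
\[
H^j(X,K^b\otimes L^{p^e})=0\quad\text{for all } e\geq0,\ b\geq1,\ j\leq a-b.
\]
Then $F^e\colon H^a(X,K^0\otimes L)\to H^a(X,K^0\otimes L^{p^e})$ is injective for every $e\geq0$.
\end{lemma}
\begin{proof}
The assumption also holds for $L^p$, so it suffices to treat $e=1$. Let $B^b\subseteq F_*K^b$ be the sheaf of boundaries and set $G^b\coloneqq F_*K^b/B^b$. We have exact sequences
\[
0\to B^b\to F_*K^b\to G^b\to0,\qquad 0\to K^b\xrightarrow{C^{-1}}G^b\xrightarrow{d}B^{b+1}\to0.
\]
We show that $H^{a-b}(B^b\otimes L)=0$ for $b\geq1$ by descending induction, this being clear for $b\gg0$. The second sequence and the induction hypothesis give $H^{a-b-1}(G^b\otimes L)=0$. By the first sequence and the projection formula, $H^{a-b}(B^b\otimes L)$ then embeds into $H^{a-b}(K^b\otimes L^p)=0$.

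In particular, $H^{a-1}(B^1\otimes L)=0$, and we conclude by the second sequence for $b=0$.
\end{proof}

\subsection{Frobenius modules and differential operators}\label{ss:modules}
We recall some standard facts. Let $M$ be a coherent sheaf on a $k$-scheme of finite type, equipped with a $p$-linear endomorphism $F$. Then $1-F$ is surjective on the associated \'etale sheaf. Indeed, one reduces to the case of a free module, where $1-F$ is a surjective \'etale endomorphism of an affine space. If $M$ is locally free and the linearisation $F^*M\to M$ is bijective, then $\ker(1-F)$ is a locally constant sheaf of the same rank \cite[Proposition 4.1.1]{Kat73}.

Let $\pi\colon Y\to W$ be a proper morphism of $k$-schemes of finite type, let $\cI$ be a coherent ideal on $Y$, and let $j$ be the inclusion of the complement of its zero locus. The Artin--Schreier sequence $0\to j_!\bF_p\to\cI\xrightarrow{1-F}\cI\to0$ is exact in the \'etale topology. By the above, it yields
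\begin{equation}\label{eq:AS}
R^i\pi_*j_!\bF_p=\ker\big(1-F\colon R^i\pi_*\cI\to R^i\pi_*\cI\big).
\end{equation}
When $W=\Spec k$, this group is zero if and only if $F$ is nilpotent on $H^i(Y,\cI)$.

Now let $R$ be a smooth $k$-domain with \'etale coordinates. Its ring $D_R$ of differential operators is generated over $R$ by the Hasse derivatives $\partial^{[\mu]}$. They satisfy
\begin{equation}\label{eq:hasse}
\partial^{[\mu]}(fs)=\sum_{\nu\leq\mu}\partial^{[\nu]}f\cdot\partial^{[\mu-\nu]}s,\qquad
\partial^{[\mu]}(s^p)=\begin{cases}(\partial^{[\mu/p]}s)^p&\text{if }p\mid\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}
A $D_R$-module which is finitely generated over $R$ is projective \cite[Proposition 2.16]{BO78}. In particular, the only $D_R$-stable ideals of $R$ are $0$ and $R$.

\subsection{Ample vector bundles}
The first lemma is well known (cf.\ \cite{FL81}).

\begin{lemma}\label{lem:zero}
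Let $E$ be an ample vector bundle of rank $c\geq1$ on a projective scheme $Y$ of dimension $\delta\geq c$ over a field. Then every section of $E$ has a zero.
\end{lemma}
\begin{proof}
We may assume that the field is algebraically closed and that $Y$ is integral. A nowhere vanishing section defines an ample divisor on $\bP(E)$ whose complement is an $\mathbb{A}^{c-1}$-bundle over $Y$. This complement is affine of dimension $\delta+c-1<2\delta$ and has non-zero $\ell$-adic cohomology in degree $2\delta$, contradicting Artin vanishing.
\end{proof}

\begin{lemma}\label{lem:top}
Let $N$ be an ample and globally generated vector bundle on a projective $k$-scheme $X$. Let $B$ be a $k$-scheme of finite type, let $\delta\geq1$, and let $\cF$ be a coherent sheaf on $X\times B$ with $\dim\Supp\cF_b\leq\delta$ for all $b\in B$. Then there exists $m_0$ such that
\[
H^\delta(X_b,\cF_b\otimes\Gamma^mN)=0\quad\text{for all } m\geq m_0\text{ and }b\in B.
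\]
\end{lemma}
\begin{proof}
By Noetherian induction, we may assume that $B$ is a variety, and we may replace it by any variety dominating it. We can therefore spread out any finite construction made over the geometric generic point $\bar\eta$. Note that $H^\delta$ is right exact on sheaves whose support has dimension at most $\delta$. We argue by induction on $\delta$.

Suppose that $\delta=1$. The sheaf $\cF_{\bar\eta}$ is an iterated extension of sheaves on points and on integral curves. A coherent sheaf on an integral curve with normalisation $\nu$ receives a generically surjective map from a finite direct sum of sheaves $\nu_*M$, where $M$ is a line bundle. Hence it is enough to bound those $m$ for which
\[
H^1(C_b,M_b\otimes\nu^*\Gamma^mN)\neq0,
\]
where $C\to B$ is a family of smooth connected projective curves, $\nu\colon C\to X\times B$ is finite, and $M$ is a line bundle on $C$.

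An ample bundle on a smooth projective curve is $p$-ample \cite[Proposition 7.3]{Har66}. Thus we may assume that $F^{e*}\nu^*N$ is, for some $e$, a quotient of a direct sum of copies of a line bundle $L$ of positive fibre degree. Then $F^{e*}\nu^*\Gamma^mN$ is a quotient of a direct sum of copies of $L^m$. If the group above is non-zero, Serre duality gives a non-zero map $\nu^*\Gamma^mN\to\omega_{C_b}\otimes M_b^{-1}$. Pulling it back by $F^e$, we get $m\leq p^e\deg(\omega_{C_b}\otimes M_b^{-1})$. This bound does not depend on $b$.

Suppose that $\delta\geq2$. Choose a very ample line bundle $H$ with $H^\delta(\cF_{\bar\eta}\otimes H)=0$, and a section of $H$ vanishing at no associated point of $\cF_{\bar\eta}$. After spreading out, we have a family of exact sequences
\[
0\to\cF_b\to\cF_b\otimes H\to\cF'_b\to0
\]
with $\dim\Supp\cF'_b\leq\delta-1$ and $H^\delta(\cF_b\otimes H)=0$. Since $\Gamma^mN$ is globally generated, $H^\delta(\cF_b\otimes H\otimes\Gamma^mN)=0$ for all $m$. So $H^\delta(\cF_b\otimes\Gamma^mN)$ is a quotient of $H^{\delta-1}(\cF'_b\otimes\Gamma^mN)$, and the induction hypothesis applies.
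\end{proof}

\section{Vanishing theorems}

For the rest of the article, we use the following notation.

\begin{setting}\label{setting}
Let $A$ be an abelian variety of dimension $g$ over $k$, and let $X\subseteq A$ be a non-empty smooth closed subscheme of pure dimension $n$ and codimension $c=g-n\geq1$. We do not assume that $X$ is connected. Set $V\coloneqq{\rm Lie}(A)$, which we also regard as an affine space. The normal bundle $N$ of $X$ sits in the exact sequence
\[
0\to T_X\to V\otimes\cO_X\to N\to0.
\]
\end{setting}

\subsection{Large symmetric powers of the conormal bundle}

\begin{proposition}\label{prop:asymptotic}
In Setting \ref{setting}, assume that $N$ is ample. Let $B$ be a $k$-scheme of finite type and let $K$ be a perfect complex on $X\times B$ of amplitude $\geq-e$. Fix integers $a\geq0$ and $\delta>ac$. Then there exists $m_0$ such that
\[
H^j(X_b,K_b\otimes S^mN^\vee)=0\quad\text{for } j\leq n-e-\delta+a,
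\]
for all $m\geq m_0$ and all $b\in B$ with $\dim\Supp K_b\leq\delta$.
\end{proposition}
\begin{proof}
The condition on $b$ is open, so we may assume that it holds everywhere. We use induction on $a$, for all choices of the other data.

Let $a=0$. The group in question is Serre dual to $H^{n-j}(X_b,K_b^\vee\otimes\omega_X\otimes\Gamma^mN)$. The cohomology sheaves of $K_b^\vee$ lie in degrees $\leq e$ and are supported in dimension $\leq\delta$. Hence this group is zero for $n-j>e+\delta$. For $n-j=e+\delta$, it equals $H^\delta(X_b,\cF_b\otimes\Gamma^mN)$, where $\cF\coloneqq\cH^e(K^\vee)\otimes\omega_X$. We conclude by Lemma \ref{lem:top}.

Let $a\geq1$ and set $i\coloneqq n-e-\delta+a$. By induction, only the case $j=i$ remains. Let $Z\coloneqq\Tot(T_X)\subseteq X\times V$. Its fibre over $v\in V$ is the zero scheme of the corresponding section of $N$, and its ideal $\cI$ is generated by the linear forms in $N^\vee\subseteq V^\vee\otimes\cO_X$. The complex $K'\coloneqq K\otimes\cO_Z$ on $X\times V\times B$ is perfect of amplitude $\geq-e-c$.

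\begin{claim}\label{claim:dim}
Let $b\in B$, let $w\in V_b$ have codimension $s$, and set $s'\coloneqq\max(s-1,0)$. Then $\dim\Supp K'_w\leq\delta-c+s'$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:dim}]
Let $Y$ be an irreducible component of $\Supp K_b$. The vector bundle $Z|_Y$ is irreducible of dimension $\dim Y+g-c$, so its fibre over $w$ has dimension at most $\dim Y-c+s$. This suffices unless $\dim Y=\delta$ and $s\geq1$. In that case $\delta>c$, so $Z|_Y\to V_b$ is surjective by Lemma \ref{lem:zero}. The generic point of $Z|_Y$ therefore does not lie over $w$, and the bound improves by one.
\end{proof}

Since $\delta-c+s'>(a-1)c$, we can apply the induction hypothesis to $K'$ over the base $V\times B$, for each of the finitely many values of $s'$. We get an integer $m_1$ such that, for all $m\geq m_1$, $b\in B$ and $w\in V_b$,
\[
H^j(X_w,K'_w\otimes S^mN^\vee)=0\quad\text{for } j\leq i-1-s'.
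\]
We have $\cI^m/\cI^{m+1}=\cO_Z\otimes S^mN^\vee$. By base change and Lemma \ref{lem:depth}(1), the $k(b)[V]$-module $H^j(X_b\times V,K_b\otimes\cI^m/\cI^{m+1})$ is thus zero for $j<i$ and torsion-free for $j=i$. Consider the finitely generated graded $k(b)[V]$-modules
\[
M_m(b)\coloneqq H^i(X_b\times V,K_b\otimes\cI^m).
\]
By the long exact sequence, for $m\geq m_1$ the map $M_{m+1}(b)\to M_m(b)$ is injective with torsion-free cokernel.

\begin{claim}\label{claim:stable}
There exists $m_0\geq m_1$ such that $M_{m+1}(b)=M_m(b)$ for all $m\geq m_0$ and all $b\in B$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:stable}]
The derived direct image of $K\otimes\cI^m$ on $V\times B$ is perfect. The rank $\rho_m(b)$ of $M_m(b)$ is the dimension of the $i$-th cohomology of its fibre at the generic point of $V_b$. As $V\times B\to B$ is open, $\rho_m$ is upper semicontinuous on $B$, and in particular bounded. For each $u\geq1$, the closed sets $\{\rho_m\geq u\}$ decrease with $m\geq m_1$, and they are all empty for large $u$. Since $B$ is Noetherian, the function $\rho_m$ is independent of $m$ for $m\gg0$. A torsion-free module of rank zero is zero, so the claim follows.
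\end{proof}

The graded pieces of $\cI^m$ vanish in degrees less than $m$, so the same holds for $M_m(b)$. Claim \ref{claim:stable} now forces $M_m(b)=0$ for $m\geq m_0$. The piece of degree $m$ of $\cI^m$ is $S^mN^\vee$, and so that of $M_m(b)$ is $H^i(X_b,K_b\otimes S^mN^\vee)$. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:asymptotic}
In Setting \ref{setting}, assume that $N$ is ample. Let $W$ be a smooth variety, let $Z\subseteq X\times W$ be a smooth closed subscheme of pure codimension $e$, and let $\pi\colon Z\to W$ be the projection. Fix $a\geq0$ with $ac<n-e$. Then there exists $m_0$ such that the following hold for all $m\geq m_0$ and $P\in\Pic^0(A)$.
\begin{enumerate}
\item $R^j\pi_*(S^mN^\vee\otimes P)=0$ for $j\leq a$.
\item If every component of $Z$ dominates $W$, then $R^{a+1}\pi_*(S^mN^\vee\otimes P)$ is torsion-free.
\end{enumerate}
\end{corollary}
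\begin{proof}
We apply Proposition \ref{prop:asymptotic} with $B=W\times\mathbf{Pic}^0_A$ to the tensor product of $\cO_Z$ with the Poincar\'e bundle. Let $w\in W$ have codimension $s$, and set $C\coloneqq R\pi_*(S^mN^\vee\otimes P)$. Taking $\delta=n-e+s\geq\dim Z_w$, we get $H^j(C\otimes k(w))=0$ for $j\leq a-s$. So (1) follows from Lemma \ref{lem:depth}(2).

In the situation of (2), we may take $\delta=n-e+s-1$ when $s\geq1$. This gives the vanishing for $j\leq a+1-s$, and Lemma \ref{lem:depth}(1) applies with $i=a+1$.
\end{proof}

\subsection{Koszul resolutions}
The next definition keeps track of how many copies of $T_X$ are needed to resolve a given bundle.

\begin{definition}
In Setting \ref{setting}, let $t\geq0$. We denote by $\cC_t$ the smallest class of objects of $D^b_{\rm coh}(X)$ which is closed under isomorphisms, extensions and the shift $[-1]$, and contains zero and the bundles
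\[
S^{m_1}\Omega^1_X\otimes\cdots\otimes S^{m_t}\Omega^1_X\qquad(m_1,\ldots,m_t\geq0).
\]
We define $\cN_t$ in the same way, starting from the tensor products of these bundles with $S^mN^\vee$ for $m\geq1$.
\end{definition}

Both classes increase with $t$ and consist of complexes in non-negative degrees. We have $\cC_t\otimes\cC_u\subseteq\cC_{t+u}$ and $\cN_t\otimes\cC_u\subseteq\cN_{t+u}$. A bundle with a finite right resolution by members of one of these classes belongs to that class.

\begin{lemma}\label{lem:koszul}
In Setting \ref{setting}, the following statements hold.
\begin{enumerate}
\item For $b\geq0$, the bundles $\Omega^b_X$ and $\bigwedge^bN^\vee$ belong to $\cC_b$.
\item For $b\geq1$, the bundles $\bigwedge^bN^\vee$ and $Q^b\coloneqq\ker(\Omega^b_A|_X\to\Omega^b_X)$ belong to $\cN_{b-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an exact sequence of vector bundles $0\to E'\to E\to E''\to0$ and $b\geq1$, the Koszul complex
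\[
0\to\textstyle\bigwedge^bE'\to\bigwedge^bE\to\bigwedge^{b-1}E\otimes E''\to\cdots\to S^bE''\to0
\]
is exact in every characteristic. Taking $E=E''=\Omega^1_X$, we get $\Omega^b_X\in\cC_b$ by induction on $b$. Taking the conormal sequence, we get $\bigwedge^bN^\vee\in\cC_1$. This proves (1).

Taking $E=E''=N^\vee$, we resolve $\bigwedge^bN^\vee$ by the bundles $\bigwedge^{b-m}N^\vee\otimes S^mN^\vee$ with $m\geq1$, which lie in $\cN_{b-1}$ by (1). Finally, $Q^b$ has a filtration with quotients $\bigwedge^uN^\vee\otimes\Omega^{b-u}_X$ for $1\leq u\leq b$. This proves (2).
\end{proof}

\subsection{Akizuki--Nakano and Le Potier vanishing}
In view of Lemma \ref{lem:koszul}(1), the following result contains Theorem \ref{thmB}.

\begin{theorem}\label{thm:vanishing}
In Setting \ref{setting}, let $a\in\bZ$ and $t\geq0$ satisfy $(a+t)c<n$.
\begin{enumerate}
\item We have $H^a(X,\cE\otimes L^{-1})=0$ for all $\cE\in\cC_t$ and all ample line bundles $L$.
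\item If $N$ is ample, then $H^a(X,\cE\otimes P)=0$ for all $\cE\in\cN_t$ and $P\in\Pic^0(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each assertion is clear for $a<0$. We prove it by induction on $a$, for all $t$ simultaneously. Vanishing of cohomology in all degrees $\leq a$ is preserved by extensions and by $[-1]$. So it suffices to treat the bundles generating $\cC_t$ and $\cN_t$.

Let $q\colon Y\coloneqq\Tot(N\oplus T_X^{\oplus t})\to X$. By Example \ref{ex:graded}, we have a decomposition into Cartier complexes
\[
q_*\Omega^\bullet_Y=K_0^\bullet\oplus K_+^\bullet,
\]
according to whether the weight along $N$ is zero or positive. The generators of $\cC_t$ are direct summands of $K^0_0$, and those of $\cN_t$ are direct summands of $K^0_+$.

The sheaf $\Omega^1_Y$ is an extension of $q^*(N^\vee\oplus(\Omega^1_X)^{\oplus t})$ by $q^*\Omega^1_X$. Hence each weight space of $q_*\Omega^b_Y$ for the scaling action of $\mathbb{G}_m^{1+t}$ has a finite filtration with quotients
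\[
S^mN^\vee\otimes\textstyle\bigwedge^uN^\vee\otimes\cE'.
\]
Here $m+u$ is the weight along $N$, and $\cE'$ is a tensor product of $t$ symmetric powers of $\Omega^1_X$ with exterior powers of $\Omega^1_X$ of total degree $b-u$. By Lemma \ref{lem:koszul}, such a quotient lies in $\cC_{t+b}$ if $m+u=0$, and in $\cN_{t+b}$ otherwise.

If $b\geq1$ and $j\leq a-b$, then $j<a$ and $(j+t+b)c<n$. The induction hypothesis therefore verifies the assumption of Lemma \ref{lem:cartier} for $(K_0^\bullet,L^{-1})$ in case (1), and for $(K_+^\bullet,P)$ in case (2). Set $Z\coloneqq\Tot(T_X^{\oplus t})$. We conclude that the maps
\begin{align*}
F^e\colon H^a(Z,L^{-1})&\to H^a(Z,L^{-p^e})&&\text{in case (1)},\\
F^e\colon H^a(Z,S^mN^\vee\otimes P)&\to H^a(Z,S^{mp^e}N^\vee\otimes P^{p^e})&&\text{in case (2), for }m\geq1,
\end{align*}
are injective. It remains to show that their targets vanish for $e\gg0$.

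The scheme $Z$ is smooth and closed of codimension $tc$ in $X\times V^t$. Let $\pi\colon Z\to V^t$ be the projection. In case (2), we have $ac<n-tc$, and we conclude by Corollary \ref{cor:asymptotic}(1), as $V^t$ is affine. In case (1), Serre vanishing and Grothendieck duality give, for $e\gg0$,
\[
R\pi_*L^{-p^e}\cong R\mathcal{H}om\big(\pi_*(\omega_Z\otimes L^{p^e}),\omega_{V^t}\big)[-(n-tc)].
\]
This complex lies in degrees $\geq n-tc>a$.
\end{proof}

\section{Lefschetz theorems}

\subsection{Intersections with translates}

\begin{setting}\label{setting2}
In Setting \ref{setting}, assume further that $N$ is ample and $n>c$. Set $r\coloneqq\lceil n/c\rceil\geq2$, so that $(r-1)c<n$. Let $I_X$ be the ideal of $X$ in $A$, and let $U\coloneqq A\setminus X$.

Let $\pi\colon X\times A\to A$ be the projection, and let $\sigma\colon X\times A\to A$ be the addition map, which is smooth. Set
\[
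Z\coloneqq\sigma^{-1}(X)=\{(x,t)\mid x+t\in X\}\cong X\times X.
\]
We denote the ideal of $Z$ by $\cI$, the inclusion of its complement by $j$, and the restriction $\pi|_Z$ by $f$.
\end{setting}

\begin{lemma}\label{lem:translates}
In Setting \ref{setting2}, let $\Lambda$ be a finite field.
\begin{enumerate}
\item For a non-zero $\xi\in V^\vee$, only finitely many $x\in X$ satisfy $\xi|_{T_xX}=0$.
\item Every component of $Z$ dominates $A$ under $f$.
\item The stalk of $R\pi_*j_!\Lambda$ at $0\in A$ is zero.
\item $H^i_c(U,\Lambda)$ is a direct summand of $H^i(A,R\pi_*j_!\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the closed subset in (1), the ample bundle $N$ has a trivial quotient, so this subset is finite. The image of $df$ at $(x,t)$ is $T_xX+T_{x+t}X$. By (1), the locus where this is a proper subspace of $V$ has dimension at most $g-1<2n$, which gives (2).

Statement (3) follows from proper base change, as $X\times\{0\}\subseteq Z$. For (4), note that $j_!\Lambda$ is the pullback under $\sigma$ of the extension by zero of $\Lambda_U$, and that $\sigma$ has a section.
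\end{proof}

\subsection{Nilpotence of Frobenius}

\begin{proposition}\label{prop:nilpotent}
In Setting \ref{setting2}, we have $H^i_c(U,\bF_p)=0$ for $i\leq r$. Equivalently, Frobenius is nilpotent on $H^i(A,I_X)$ for $i\leq r$.
\end{proposition}
\begin{proof}
Set $M^i_m\coloneqq R^i\pi_*\cI^m$ and $E^i_m\coloneqq R^i\pi_*(\cI^m/\cI^{m+1})$. We have $\cI^m/\cI^{m+1}=\sigma^*S^mN^\vee$. Apply Corollary \ref{cor:asymptotic} to the embedding $(\sigma,f)\colon Z\to X\times A$, with $e=c$ and $a=r-2$. By Lemma \ref{lem:translates}(2), for $m\gg0$ the sheaf $E^i_m$ is zero when $i\leq r-2$ and torsion-free when $i=r-1$. Consider the exact sequences
\[
M^{i-1}_m\to E^{i-1}_m\to M^i_{m+1}\to M^i_m\to E^i_m.
\]
For $i\leq r-1$ and $m\gg0$, the map $M^i_{m+1}\to M^i_m$ is injective with torsion-free cokernel. The ranks stabilise, so this map is bijective for $m\gg0$. Consequently, for $m\gg0$ the kernel of $M^r_{m+1}\to M^r_m$ is the torsion-free sheaf $E^{r-1}_m$.

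The next two claims are local on $A$. To prove them, we work over an affine open subset $\Spec R$ with \'etale coordinates. Differential operators on $R$ act on the structure sheaf of $X\times\Spec R$, and an operator of order $d$ sends $\cI^{m+d}$ into $\cI^m$. It thus induces maps $M^i_{m+d}\to M^i_m$. These maps are compatible with composition, with localisation and with the transition maps, and they satisfy \eqref{eq:hasse}.

\begin{claim}\label{claim:lisse}
We have $R^i\pi_*j_!\bF_p=0$ for $i\leq r-1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:lisse}]
The stable value $M$ of the modules $M^i_m$ is a $D_R$-module which is finitely generated over $R$. By \eqref{eq:hasse}, the submodules $R\cdot F^e(M)$ are $D_R$-stable. So they and their successive quotients are projective, and they stabilise to a projective module $M'$. The linearisation $F^*M'\to M'$ is surjective, hence bijective, and $F$ is nilpotent on $M/M'$.

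By \eqref{eq:AS} for the ideal $\cI^m$ with $m\gg0$, the sheaf $R^i\pi_*j_!\bF_p$ is the kernel of $1-F$ on $M'$. It is therefore locally constant (see Subsection \ref{ss:modules}). As $A$ is connected, it is zero by Lemma \ref{lem:translates}(3).
\end{proof}

\begin{claim}\label{claim:tf}
The sheaf $M^r_m$ is torsion-free for $m\gg0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:tf}]
Let $T_m\subseteq M^r_m$ be the torsion submodule. For $m\gg0$, the map $T_{m+1}\to T_m$ is injective. So the annihilators of the $T_m$ increase, and they stabilise to a non-zero ideal $J\subseteq R$.

Let $h\in J$. We show by induction on $|\mu|$ that $\partial^{[\mu]}h\in J$. Take $m\gg0$ and $\alpha\in T_{m+|\mu|}$. The Hasse derivatives of $\alpha$ are torsion, by compatibility with localisation. Hence, in $T_m$,
\[
0=\partial^{[\mu]}(h\alpha)=\sum_{\nu\leq\mu}\partial^{[\nu]}h\cdot\partial^{[\mu-\nu]}\alpha=\partial^{[\mu]}h\cdot\alpha.
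\]
Since $T_{m+|\mu|}\to T_m$ is injective, $\partial^{[\mu]}h\in J$. Thus $J$ is $D_R$-stable, and so $J=R$.
\end{proof}

A global section of $R^r\pi_*j_!\bF_p$ vanishes in a neighbourhood of $0$ by Lemma \ref{lem:translates}(3). By \eqref{eq:AS} and Claim \ref{claim:tf}, it is a section of a torsion-free coherent sheaf, so it is zero. Together with Claim \ref{claim:lisse}, this gives $H^i(A,R\pi_*j_!\bF_p)=0$ for $i\leq r$. We conclude by Lemma \ref{lem:translates}(4).
\end{proof}

\subsection{Hodge, de Rham and crystalline cohomology}

\begin{theorem}\label{thm:hodge}
In Setting \ref{setting2}, let $K^b\coloneqq\ker(\Omega^b_A\to\Omega^b_X)$. Then
\[
H^a(A,K^b\otimes P)=0\quad\text{for all } a+b\leq r\text{ and }P\in\Pic^0(A).
\]
In particular, Theorem \ref{thmA}(1) holds and $X$ is connected.
\end{theorem}
\begin{proof}
Spread out $A$, $X$ and $P$ over a finitely generated $\bF_p$-subalgebra of $k$. Smoothness and ampleness hold on a general closed fibre. By semicontinuity, we may therefore assume that $k=\overline{\bF}_p$. Then every $P\in\Pic^0(A)$ has finite order.

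We have $K^0=I_X$, and for $b\geq1$ there is an exact sequence
\begin{equation}\label{eq:K}
0\to I_X\otimes\textstyle\bigwedge^bV^\vee\to K^b\to Q^b\to0.
\end{equation}
If $a+b\leq r$, then $(a+b-1)c<n$. So $H^a(X,Q^b\otimes P)=0$ by Lemma \ref{lem:koszul}(2) and Theorem \ref{thm:vanishing}(2). It thus suffices to show that
\[
H^a(A,I_X\otimes P)=0\quad\text{for } a\leq r.
\]
This is clear for $a<0$. We use induction on $a$, for all $X$ and $P$ with the given $n$ and $c$.

By the induction hypothesis and \eqref{eq:K}, we have $H^j(A,K^b\otimes P)=0$ for all $P$ whenever $b\geq1$ and $j\leq a-b$. By Example \ref{ex:kernel} and Lemma \ref{lem:cartier}, the map
\begin{equation}\label{eq:inj}
F^e\colon H^a(A,I_X\otimes P)\to H^a(A,I_X\otimes P^{p^e})
\end{equation}
is injective for every $e$. For $P=\cO_A$, Proposition \ref{prop:nilpotent} now gives $H^a(A,I_X)=0$.

For general $P$, choose $e$ such that $P^{p^e}$ has order $d$ prime to $p$. The multiplication map $[d]\colon A\to A$ is finite \'etale, so $X'\coloneqq[d]^{-1}(X)$ also satisfies the assumptions of Setting \ref{setting2}. As $P^{p^e}$ is a direct summand of $[d]_*\cO_A$, the target of \eqref{eq:inj} is a direct summand of $H^a(A,I_{X'})$. This group is zero by the case already treated.
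\end{proof}

\begin{corollary}\label{cor:crys}
In Setting \ref{setting2}, the restriction maps on de Rham and crystalline cohomology are bijective in degrees $i<r$ and injective in degree $r$. Moreover, $H^i_{\rm crys}(X/W(k))$ is torsion-free for $i\leq r$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:hodge}, $\mathbb{H}^i(A,K^\bullet)=0$ for $i\leq r$. This is the statement for de Rham cohomology.

Let $C$ be the cocone of $R\Gamma_{\rm crys}(A/W(k))\to R\Gamma_{\rm crys}(X/W(k))$. It is a perfect complex with $C\otimes k\cong R\Gamma(A,K^\bullet)$, by the comparison with de Rham cohomology \cite[Section 7]{BO78}. So $C$ is represented by free modules in degrees $\geq r+1$. Hence $H^i(C)=0$ for $i\leq r$, and $H^{r+1}(C)$ is torsion-free. The assertions follow, since the crystalline cohomology of $A$ is torsion-free.
\end{proof}

\subsection{$\ell$-adic cohomology}
Fix a prime $\ell\neq p$. We use two results on constructible complexes of $\bF_\ell$-sheaves.
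\begin{itemize}
\item The shifted vanishing cycle functor $\Phi[-1]$ is exact for the perverse $t$-structure. This is a theorem of Gabber \cite[Corollaire 4.6]{Ill94}.
\item A complex on a smooth variety has locally constant cohomology sheaves if every smooth morphism from an open subset to $\mathbb{A}^1$ is locally acyclic with respect to it \cite[Theorem 1.5 and Lemma 2.1]{Bei16}.
\end{itemize}

\begin{theorem}\label{thm:ladic}
In Setting \ref{setting2}, we have $H^i_c(U,\bF_\ell)=0$ for $i\leq n-c+1$. Consequently, for $\Lambda=\bZ/\ell^\nu$, $\bZ_\ell$ or $\bQ_\ell$, the map $H^i(A,\Lambda)\to H^i(X,\Lambda)$ is bijective for $i\leq n-c$ and injective for $i=n-c+1$.
\end{theorem}
\begin{proof}
We first show that the perverse cohomology sheaf $\pH^i(Rf_*\bF_\ell)$ is a shifted local system for $i\neq2n$. Let $W\subseteq A$ be open and let $h\colon W\to\mathbb{A}^1$ be smooth. At a critical point $(x,t)$ of $h\circ f$, the non-zero form $dh_t\in V^\vee$ vanishes on $T_xX$. By Lemma \ref{lem:translates}(1), the critical locus is therefore finite over $W$. Over every closed point of $\mathbb{A}^1$, we have
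\[
\Phi_h(Rf_*\bF_\ell[2n])[-1]\cong Rf_*\Phi_{h\circ f}(\bF_\ell[2n])[-1].
\]
The right-hand side is the direct image of a perverse sheaf whose support is finite over $W$, so it is perverse. By exactness, $\Phi_h(\pH^i(Rf_*\bF_\ell))=0$ for $i\neq2n$. Thus $h$ is locally acyclic with respect to these perverse sheaves, as required.

Set $\cK\coloneqq R\pi_*j_!\bF_\ell$ and consider the exact triangle
\[
\cK\to R\pi_*\bF_\ell\to Rf_*\bF_\ell\xrightarrow{+1}.
\]
The middle term is constant, and shifted local systems form a Serre subcategory of perverse sheaves. So $\pH^i(\cK)$ is a shifted local system for $i\leq2n$.

We may assume that $\cK\neq0$. Let $i$ be the least integer with $\mathcal{P}\coloneqq\pH^i(\cK)\neq0$. Then $\cK$ lies in ordinary degrees $\geq i-g$, and $\cH^{-g}(\mathcal{P})=\cH^{i-g}(\cK)$ has zero stalk at $0$ by Lemma \ref{lem:translates}(3). Hence $\mathcal{P}$ is not a shifted local system, and so $i\geq2n+1$. Moreover,
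\[
H^{i-g}(A,\cK)={\rm Hom}(\bF_\ell[g],\mathcal{P})=0.
\]
Indeed, a non-zero map from the simple perverse sheaf $\bF_\ell[g]$ would be a monomorphism, hence injective on $\cH^{-g}$, which is impossible at $0$.

Thus $H^j(A,\cK)=0$ for $j\leq2n+1-g=n-c+1$, and Lemma \ref{lem:translates}(4) gives the first assertion. The second follows by d\'evissage and passage to the limit.
\end{proof}

\section{Applications to Picard and Brauer groups}

We first treat flat cohomology with coefficients in $\mu_p$.

\begin{lemma}\label{lem:mup}
In Setting \ref{setting2}, the map $H^i_{\rm fl}(A,\mu_p)\to H^i_{\rm fl}(X,\mu_p)$ is bijective for $i<r$ and injective for $i=r$.
\end{lemma}
\begin{proof}
For a smooth $k$-scheme $Y$, we have $H^{i}_{\rm fl}(Y,\mu_p)=H^{i-1}_{\text{\'et}}(Y,\cO_Y^\times/\cO_Y^{\times p})$. There is an exact sequence of \'etale sheaves
\[
0\to\cO_Y^\times/\cO_Y^{\times p}\xrightarrow{d\log}Z\Omega^1_Y\xrightarrow{1-C}\Omega^1_Y\to0,
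\]
where $Z\Omega^1_Y$ is the sheaf of closed forms \cite[Chapter III, Section 4]{Mil80}. Restriction from $A$ to $X$ is surjective on the first term; let $K_{\log}$ be its kernel. We get an exact sequence
\[
0\to K_{\log}\to ZK^1\to K^1\to0,
\]
where $ZK^1\coloneqq\ker(d\colon K^1\to K^2)$.

By Example \ref{ex:kernel}, $ZK^1$ is an extension of $K^1$ by $F_*I_X/I_X$. Theorem \ref{thm:hodge} shows that these two sheaves have no cohomology in degrees $\leq r-1$. Hence neither does $K_{\log}$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:pic}
In Setting \ref{setting2}, the following statements hold.
\begin{enumerate}
\item The map $\mathbf{Pic}^0_A\to\mathbf{Pic}^\tau_X$ is an isomorphism, and $\NS(A)\to\NS(X)$ is injective with torsion-free cokernel.
\item If $n\geq c+2$, then $\mathbf{Pic}_A\to\mathbf{Pic}_X$ is an isomorphism.
\item If $n>2c$, then $\Br(A)\to\Br(X)$ is an isomorphism.
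\end{enumerate}
\end{theorem}
\begin{proof}
Let $q$ be a prime, possibly equal to $p$. Since $n-c\geq1$ and $r\geq2$, Theorem \ref{thm:ladic} and Lemma \ref{lem:mup} show that restriction is bijective on $H^1_{\rm fl}(-,\mu_q)$ and injective on $H^2_{\rm fl}(-,\mu_q)$. By the Kummer sequence,
\begin{equation}\label{eq:kummer}
\Pic(A)[q]\cong\Pic(X)[q]\qquad\text{and}\qquad\Pic(A)/q\hookrightarrow\Pic(X)/q.
\end{equation}

By Theorem \ref{thm:hodge}, $H^1(A,\cO_A)\cong H^1(X,\cO_X)$, so $\mathbf{Pic}^0_A\to\mathbf{Pic}^0_X$ is bijective on tangent spaces. Its kernel is thus finite \'etale, and it is trivial by \eqref{eq:kummer}. The map is then a closed immersion of a smooth group scheme which is bijective on tangent spaces. As the target is connected, it is an isomorphism.

Since $\Pic^0(X)$ is divisible, \eqref{eq:kummer} now shows that $\NS(X)$ is torsion-free and that $\NS(A)/q\to\NS(X)/q$ is injective for every $q$. Both groups are finitely generated and $\NS(A)$ is torsion-free, so (1) follows.

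For (2), it remains to bound the rank of $\NS(X)$. Let $h$ be an ample class on $X$ and let $\widehat{A}$ be the dual abelian variety. Omitting Tate twists, consider
\[
H^2(X,\bQ_\ell)\xrightarrow{h^{n-2}}H^{2n-2}(X,\bQ_\ell)\to H^{2g-2}(A,\bQ_\ell)\to H^2(\widehat{A},\bQ_\ell).
\]
The first map is bijective by the hard Lefschetz theorem \cite[Th\'eor\`eme 4.1.1]{Del80}. The second is the Gysin map, which is dual to restriction on $H^2$ and so is bijective by Theorem \ref{thm:ladic}. The third is the Fourier transform, which is also bijective. All three preserve classes of algebraic cycles with rational coefficients. Hence $\NS(X)_\bQ$ embeds into $\NS(\widehat{A})_\bQ\cong\NS(A)_\bQ$, and (2) follows from (1).

In case (3), we have $r\geq3$ and $n-c\geq2$. For every prime $q$, restriction on $H^i_{\rm fl}(-,\mu_q)$ is then bijective for $i\leq2$ and injective for $i=3$. By d\'evissage, the same holds for $\mu_d$ for every $d\geq1$. The Kummer sequence and (2) give $\Br(A)[d]\cong\Br(X)[d]$. Brauer groups of smooth varieties are torsion, so this concludes the proof.
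\end{proof}

\end{document}
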